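\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\cong}
\newcommand{\ra}{\longrightarrow}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem*{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
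\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[Explicit $n$-descent by averaging a projector]%
{Explicit $n$-descent on elliptic curves\\by averaging a projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremona, Fisher, O'Neil, Simon and Stoll showed how to turn a class in
$H^1(K,E[n])$ into equations for a genus one normal curve of degree $n$,
given a trivialisation of its obstruction algebra. We give a short proof
of their result. For every $n \ge 3$ the equations come from a single
formula over $K$, which takes the place of their three algorithms.
\end{abstract}

\maketitle

\section*{Introduction}

An $n$-descent on an elliptic curve $E$ over a number field $K$ produces
a finite subgroup of $H^1(K,E[n])$, the $n$-Selmer group. By work of
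Cassels \cite{Cassels}, each of its elements is represented by a genus
one curve with a map of degree $n$ to $\PP^{n-1}$. Algorithms such as that
of Schaefer and Stoll \cite{SS} return the elements in algebraic form.
To look for rational points one needs equations for the curves.

The passage from the algebra to the equations is the main result of
Cremona, Fisher, O'Neil, Simon and Stoll \cite{I}. To state it, let $K$
be any perfect field, $E/K$ an elliptic curve, and $n \ge 2$ an integer
invertible in $K$. Let $R$ be the algebra of Galois equivariant maps
$E[n] \to \Kbar$. Let $Z \subset (R \otimes R)^\times$ be the group of
Galois equivariant symmetric $2$-cocycles $E[n] \times E[n] \to
\Kbar^\times$, and $\partial R^\times$ its subgroup of coboundaries.
Each $\rho \in Z$ determines a twisted group algebra $A_\rho$ over $K$,
which over $\Kbar$ has a basis $\delta_T$ indexed by $T \in E[n]$.
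These objects, the map $w_2$ and the obstruction map $\Ob$
are defined in \S\S\ref{curves}--\ref{obs}.

\begin{Theorem}
{\rm (i)} The map $w_2 : H^1(K,E[n]) \to Z/\partial R^\times$ is an
isomorphism.

\smallskip\noindent
{\rm (ii)} If $w_2(\xi) = \rho \, \partial R^\times$, then $A_\rho$ is a
central simple $K$-algebra of dimension $n^2$ and class $\Ob(\xi)$.
Thus $\Ob(\xi)=0$ if and only if $A_\rho \isom \Mat_n(K)$.

\smallskip\noindent
{\rm (iii)} Let $\tau : A_\rho \to \Mat_n(K)$ be an isomorphism, and put
$N_T = \tau(\delta_T)$. Then $\xi$ is represented by a genus one normal
curve $C \to \PP^{n-1}$ on which each $T \in E[n]$ acts by $N_T$. For
$n \ge 3$, no other genus one normal curve in $\PP^{n-1}$ with Jacobian
$E$ has this action.

\smallskip\noindent
{\rm (iv)} Equations for $C$ over $K$ are given in terms of the $N_T$
by formula~\eqref{formula} if $n \ge 3$, and by formula~\eqref{quartic}
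if $n=2$.
\end{Theorem}

Part (i) is Lemmas 3.2 and 3.5 of \cite{I}, and parts (ii) and (iii)
are its Propositions 4.10 and 5.3. The proofs there go through the
classification of central extensions of $E[n]$, their invariants and
their enveloping algebras. Three methods are then offered for finding
equations. The Hesse pencil method is carried out for $n=3$. It picks
$C$ out of a pencil of cubics by solving an equation of degree $12$ and,
if necessary, testing the candidates. Fisher \cite[\S12]{Hessian} takes
this approach as far as $n=5$ using invariant theory. The flex algebra
method applies to all $n$, and solves for a change of co-ordinates over an
\'etale algebra of degree $n^2$ that depends on $\xi$. The Segre embedding
method also applies to all $n$. It constructs $C$ in $\PP^{n^2-1}$ and
then projects twice; its proof occupies the sequel \cite{II}.

We show that the equations can be written down at once. For $n \ge 4$
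there are constants $c(T)$, depending only on $E \subset \PP^{n-1}$, such that the
ideal of $C$ is generated by the $n^2$ co-ordinates of
$$ \sum_{T \in E[n]} c(T) \; N_T v \otimes N_T^{-1} v , $$
where $v$ is a column of $n$ indeterminates. The reason is as follows.
Let $M_T$ be the matrices by which $E[n]$ acts on $E$ itself.
The quadrics containing $E$ are given by the rows of a projector.
After averaging over $E[n]$, this projector is a linear combination of
the tensors $M_T \otimes M_T^{-1}$. The $N_T$ differ from the $M_T$ by
a change of co-ordinates and by scalars, and the scalars cancel in these
tensors. So the coefficients that work for $E$ also work for $C$.
The argument applies to forms of any degree, which covers $n=3$, and it
proves the uniqueness in (iii) at the same time.

This step, in \S\ref{projector}, is the one we have not found in the
literature. The averaging is that of Maschke's theorem, and operators
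of the shape $\sum c(T) M_T \otimes M_T^{-1}$ are familiar from Belavin's
$R$-matrix \cite{Belavin}. The earlier sections shorten arguments
of \cite{I}. The use of a long exact sequence for (i) is suggested
in \cite[Remark 3.7]{I}. The isomorphism $\alpha$ and the matrix $B$
of \S\ref{obs} appear in \cite[Proposition 5.8]{I}, where they rest on
the theory of theta groups developed before. We start from $\alpha$
instead, and read (ii) and the existence in (iii) off its Galois conjugates.
The cocycle calculation for (ii) is a matrix version of
\cite[Proposition 2.2]{I}.

No result of \cite{I}, \cite{II} or \cite{III} is assumed. We use
twisting of curves \cite[X.2--3]{Silverman}, Hilbert's theorem 90,
the description of $\Br(K)$ by cocycles \cite[Ch.~X]{Serre}, and the
fact that automorphisms of a matrix algebra are inner. To know in which
degree to stop, we also use that the ideal of an elliptic curve
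embedded by a complete linear system of degree $n \ge 4$ is generated by
quadrics \cite[Corollary to Theorem 8]{Mumford}.
As in \cite{I}, the isomorphism $\tau$ is part of the input; see
\cite{III} for ways to find it. We replace the Segre embedding method
and do not reprove it.

\section{Genus one normal curves}
\label{curves}

We write $G_K = \Gal(\Kbar/K)$. It acts on maps by
$\sigma(f) = \sigma \circ f \circ \sigma^{-1}$. Translation by $T$, on $E$
or on a torsor under $E$, is denoted $t_T$.

\begin{Definition}
A {\em genus one normal curve with Jacobian $E$} is a torsor $C$ under
$E$, together with a $K$-morphism $\iota : C \to \PP^{n-1}$ given by a
complete linear system of degree $n$. We say that $T \in E[n]$
{\em acts by} $N \in \GL_n(\Kbar)$ if $\iota \circ t_T = N \circ \iota$.
\end{Definition}

Such a matrix $N$ exists because $t_T$ preserves divisor classes of
degree $n$. It is unique up to scalars because $\iota(C)$ is irreducible
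and spans $\PP^{n-1}$. For $n \ge 3$ the map $\iota$ is an embedding, and
we identify $C$ with its image.

Fix a Weierstrass equation for $E$, and let $\phi = (1,x,y,x^2,\ldots)^t$
be the usual basis of $\CL(n.0)$, written as a column. Then
$\phi : E \to \PP^{n-1}$ is a genus one normal curve. Let $T$ act on it by
$M_T$. We choose any scaling of these matrices with
$\sigma(M_T) = M_{\sigma T}$; for instance, make the first non-zero entry
of each equal to $1$. There are then Galois equivariant maps
$\eps, e_n : E[n] \times E[n] \to \Kbar^\times$ such that
\begin{equation}
\label{relations}
M_S M_T = \eps(S,T) M_{S+T}, \qquad M_S M_T M_S^{-1} = e_n(S,T) M_T .
\end{equation}
Being a commutator with central values, $e_n$ is bilinear and alternating.
Following \cite[\S1.6]{I}, we take this as the definition of the Weil
pairing. The next lemma is standard.

\begin{Lemma}
\label{basis}
The pairing $e_n$ is non-degenerate. The $M_T$ form a basis of
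$\Mat_n(\Kbar)$, and $\tr M_T = 0$ for $T \ne 0$.
\end{Lemma}
\begin{Proof}
Given $S \ne 0$, choose $T$ of order $n$ with $S \notin \langle T \rangle$.
If $M_S$ and $M_T$ commuted, they would preserve a common hyperplane. This
would cut out an effective divisor of degree $n$ on $E$ stable under
$\langle S,T \rangle$, which is impossible since every orbit has more than
$n$ points. So $e_n$ is non-degenerate. By~\eqref{relations} the $n^2$
matrices $M_T$ are now eigenvectors for conjugation, with distinct characters.
Hence they are linearly independent. If $T \ne 0$ then $M_T$ is conjugate
to $\zeta M_T$ for some $\zeta \ne 1$, so its trace vanishes.
\end{Proof}

Let $\xi \in H^1(K,E[n])$ be given by a cocycle $\xi_\sigma$. Twisting
$E$ gives a torsor $C$, and an isomorphism of torsors $\psi : C \to E$
over $\Kbar$, with
\begin{equation}
\label{twist}
\sigma(\psi) = t_{\xi_\sigma} \circ \psi \quad \text{ for all } \sigma \in G_K.
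\end{equation}
The divisor $D = \psi^*(n.0)$ is linearly equivalent to its conjugates,
say $\sigma D - D = \divv(h_\sigma)$.

\begin{Definition}
(i) The {\em obstruction} $\Ob(\xi) \in \Br(K)$ of \cite{ONeil},
\cite[\S2]{I} is the class of the $2$-cocycle
$(\sigma,\sigma') \mapsto \sigma(h_{\sigma'}) \, h_\sigma / h_{\sigma\sigma'}
\in \Kbar^\times$. \\
(ii) A genus one normal curve $\iota : C \to \PP^{n-1}$ {\em represents}
$\xi$ if $\phi \circ \psi = B \circ \iota$ for some $\psi$ as
in~\eqref{twist} and some $B \in \GL_n(\Kbar)$. In the language of \cite{I},
it is then the Brauer-Severi diagram determined by $\xi$.
\end{Definition}

\section{The \'etale algebra}
\label{etale}

The space $\Rbar = R \otimes_K \Kbar$ consists of all maps
$E[n] \to \Kbar$. The indicator functions $\delta_T$ form a basis, and
$\sigma(\delta_T) = \delta_{\sigma T}$.

\begin{Definition}
A map $\kappa : E[n] \times E[n] \to \Kbar^\times$ is a {\em $2$-cocycle} if
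$$ \kappa(T_1,T_2) \, \kappa(T_1+T_2,T_3) =
   \kappa(T_1,T_2+T_3) \, \kappa(T_2,T_3) $$
for all $T_1,T_2,T_3$. The {\em twisted group algebra} $\Kbar[\kappa]$ is the
vector space $\Rbar$ with product
$\delta_S * \delta_T = \kappa(S,T) \delta_{S+T}$.
\end{Definition}

This algebra is associative, its identity is $\delta_0/\kappa(0,0)$, and each
$\delta_T$ is a unit. If $\kappa$ is Galois equivariant then the product
restricts to $R$. We obtain a $K$-algebra $K[\kappa]$ with
$K[\kappa] \otimes_K \Kbar = \Kbar[\kappa]$, written $(R,+,*_\kappa)$
in \cite{I}.

Let $\Zbar$ be the group of $2$-cocycles with $\rho(S,T) = \rho(T,S)$, and let
$Z = \Zbar^{G_K}$. Define $w : E[n] \to \Rbar^\times$ and
$\partial : \Rbar^\times \to \Zbar$ by
$$ w(S)(T) = e_n(S,T), \qquad
   (\partial \gamma)(S,T) = \frac{\gamma(S)\gamma(T)}{\gamma(S+T)} . $$
Since $R$ is a product of finite separable extensions of $K$, Hilbert's
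theorem 90 gives $H^1(K,\Rbar^\times) = 0$. So for each cocycle $\xi_\sigma$
there is $\gamma \in \Rbar^\times$ with
\begin{equation}
\label{gamma}
\sigma(\gamma) = w(\xi_\sigma) \, \gamma \quad \text{ for all } \sigma \in G_K,
\end{equation}
and one puts $w_2(\xi) = (\partial \gamma) \, \partial R^\times$.

\begin{Proposition}
\label{w2}
The map $w_2$ is a well defined isomorphism from $H^1(K,E[n])$ to
$Z/\partial R^\times$.
\end{Proposition}
\begin{Proof}
We claim that the sequence of Galois modules
$$ 0 \ra E[n] \stackrel{w}{\ra} \Rbar^\times
     \stackrel{\partial}{\ra} \Zbar \ra 0 $$
is exact. The kernel of $\partial$ is the character group of $E[n]$,
which $w$ identifies with $E[n]$ by Lemma~\ref{basis}. If $\rho \in \Zbar$
then $\Kbar[\rho]$ is a non-zero commutative algebra of finite dimension, so it
has a $\Kbar$-algebra homomorphism to $\Kbar$. The images $\gamma(T)$ of the
units $\delta_T$ satisfy $\partial \gamma = \rho$. This proves the claim.
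As $H^1(K,\Rbar^\times)=0$, the connecting map
$Z/\partial R^\times \to H^1(K,E[n])$ is an isomorphism.
By~\eqref{gamma} its inverse is $w_2$.
\end{Proof}

\section{The obstruction algebra}
\label{obs}

Let $\rho \in Z$ and $w_2(\xi) = \rho \, \partial R^\times$. Choose
$\gamma \in \Rbar^\times$ with $\partial \gamma = \rho$. We represent $\xi$ by
the cocycle that~\eqref{gamma} defines, and take $C$, $\psi$ and $D$ as in
\S\ref{curves}. Matrix multiplication is associative, so $\eps$ is a
$2$-cocycle. The {\em obstruction algebra} is $A_\rho = K[\eps\rho]$.

Consider the linear map
$$ \alpha : A_\rho \otimes_K \Kbar \to \Mat_n(\Kbar) \, ; \quad
   \delta_T \mapsto \gamma(T) M_T . $$
It is bijective by Lemma~\ref{basis}, and multiplicative since
$$ \gamma(S) M_S \cdot \gamma(T) M_T
   = \eps(S,T) \rho(S,T) \cdot \gamma(S+T) M_{S+T} . $$
By~\eqref{gamma}, its conjugate $\sigma(\alpha)$ sends $\delta_T$ to
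$e_n(\xi_\sigma,T) \gamma(T) M_T$. Writing $\Ad(Y)$ for
$X \mapsto YXY^{-1}$, we conclude from~\eqref{relations} that
\begin{equation}
\label{key}
\sigma(\alpha) = \Ad(M_{\xi_\sigma}) \circ \alpha .
\end{equation}

\begin{Proposition}
\label{class}
The algebra $A_\rho$ is central simple of dimension $n^2$, and its class in
$\Br(K)$ is $\Ob(\xi)$.
\end{Proposition}
\begin{Proof}
The isomorphism $\alpha$ gives the first statement. By~\eqref{key} the class of
$A_\rho$ (with the sign convention of \cite{I}) is that of the scalar
$2$-cocycle
$\sigma(M_{\xi_{\sigma'}}) M_{\xi_\sigma} M_{\xi_{\sigma\sigma'}}^{-1}$.

The entries of $f = \phi \circ \psi$ are a basis of $\CL(D)$.
By~\eqref{twist}, the columns $\sigma(f)$ and $M_{\xi_\sigma} f$ define the same
map to $\PP^{n-1}$. So $M_{\xi_\sigma} f = h_\sigma \, \sigma(f)$ for a
rational function $h_\sigma$. Then $h_\sigma \CL(\sigma D) = \CL(D)$, and as
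these systems have no base points, $\divv(h_\sigma) = \sigma D - D$. Finally
$$ \sigma(M_{\xi_{\sigma'}}) M_{\xi_\sigma} f
   = h_\sigma \, \sigma(M_{\xi_{\sigma'}} f)
   = \frac{\sigma(h_{\sigma'}) \, h_\sigma}{h_{\sigma\sigma'}} \,
     M_{\xi_{\sigma\sigma'}} f , $$
so the two $2$-cocycles are equal.
\end{Proof}

\begin{Proposition}
\label{exists}
Let $\tau : A_\rho \to \Mat_n(K)$ be an isomorphism of $K$-algebras, extended
linearly to $\Kbar$. Then $\xi$ is represented by a genus one normal curve
$\iota : C \to \PP^{n-1}$ on which each $T \in E[n]$ acts by
$N_T = \tau(\delta_T)$.
\end{Proposition}
\begin{Proof}
The automorphism $\alpha \circ \tau^{-1}$ of $\Mat_n(\Kbar)$ is $\Ad(B)$
for some $B \in \GL_n(\Kbar)$. Thus $N_T = \gamma(T) B^{-1} M_T B$. Since
$\sigma(\tau) = \tau$, it follows from~\eqref{key} that
\begin{equation}
\label{sigmaB}
\sigma(B) = M_{\xi_\sigma} B \quad \text{ in } \PGL_n(\Kbar).
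\end{equation}
Put $\iota = B^{-1} \circ \phi \circ \psi$. Then
$\sigma(\iota) = B^{-1} M_{\xi_\sigma}^{-1} \circ \phi \circ t_{\xi_\sigma}
\circ \psi = \iota$, so $\iota$ is defined over $K$. By construction it
represents $\xi$, and $T$ acts by $B^{-1} M_T B$, hence by $N_T$.
\end{Proof}

\section{Recovering explicit equations}

It remains to prove part (iv) of the Theorem and the uniqueness in part (iii).

\subsection{The projector method}
\label{projector}

Let $n \ge 3$ and $d \ge 2$, and put $V = \Kbar^n$. For a curve
$X \subset \PP^{n-1}$, let $U_X \subset V^{\otimes d}$ be the span of the
tensors $u^{\otimes d}$, where $u \in V$ runs over the cone on $X$. The
subspace $U_E$ is Galois stable, and so is defined over $K$. Choose any
projector $\Pi \in \End(V^{\otimes d})$ that is defined over $K$ and has kernel
$U_E$. For $\TT = (T_1, \ldots, T_{d-1}) \in E[n]^{d-1}$ put
\begin{align*}
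M(\TT) & = M_{T_1} \otimes \cdots \otimes M_{T_{d-1}} \otimes
           (M_{T_1} \cdots M_{T_{d-1}})^{-1}, \\
c(\TT) & = n^{-d} \, \tr \big( \Pi \, M(\TT)^{-1} \big).
\end{align*}
Given another family of invertible matrices $N_T$, we define $N(\TT)$ in the
same way as $M(\TT)$. It does not change when the $N_T$ are rescaled.

\begin{Lemma}
\label{average}
The operator $Q = \sum_{\TT} c(\TT) M(\TT)$ has kernel $U_E$.
\end{Lemma}
\begin{Proof}
By Lemma~\ref{basis} we may expand $\Pi$ in the basis
$M_{T_1} \otimes \cdots \otimes M_{T_d}$ of $\End(V^{\otimes d})$. The basis
elements with $T_1 + \cdots + T_d = 0$ are, up to scalars, the $M(\TT)$. Since
$\tr M_T = 0$ for $T \ne 0$, the coefficient of $M(\TT)$ in $\Pi$ is $c(\TT)$.
Conjugation by $M_S^{\otimes d}$ multiplies each basis element by
$e_n(S,T_1 + \cdots + T_d)$. Averaging over $S$ therefore keeps the terms
$c(\TT) M(\TT)$ and removes the rest:
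$$ Q = \frac{1}{n^2} \sum_{S \in E[n]}
       M_S^{\otimes d} \; \Pi \; (M_S^{\otimes d})^{-1} . $$
Each $M_S^{\otimes d}$ preserves $U_E$. So each of these $n^2$ conjugates of
$\Pi$ vanishes on $U_E$ and induces the identity on $V^{\otimes d}/U_E$. The
same is then true of their average $Q$.
\end{Proof}

\begin{Proposition}
\label{equations}
Let $C \subset \PP^{n-1}$ be any genus one normal curve with Jacobian $E$,
and let each $T \in E[n]$ act on it by $N_T$. Let $v$ be a column of $n$
indeterminates. Then the $n^d$ co-ordinates of
\begin{equation}
\label{formula}
\sum_{\TT \in E[n]^{d-1}} c(\TT) \, N(\TT) \, v^{\otimes d}
\end{equation}
have coefficients in $K$, and span the space of forms of degree $d$ vanishing
on $C$. They generate the homogeneous ideal of $C$ if we take $d=3$ for $n=3$,
and $d=2$ for $n \ge 4$.
\end{Proposition}
\begin{Proof}
Since $C$ is defined over $K$, the matrix $\sigma(N_T)$ is a multiple of
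$N_{\sigma T}$. So $G_K$ permutes the terms of~\eqref{formula}, and the sum
has coefficients in $K$.

Multiplication by $n$ is surjective on $E(\Kbar)$, so there is a point
$P \in C(\Kbar)$ for which $n.P$ is a hyperplane section. The isomorphism of
torsors $C \to E$ sending $P$ to $0$ matches the two complete linear systems,
and so is given by a matrix $B$. Then $N_T$ is a multiple of $B^{-1} M_T B$.
The scalars cancel in $N(\TT)$, which gives
$$ \sum_{\TT} c(\TT) N(\TT) = (B^{\otimes d})^{-1} \, Q \, B^{\otimes d} . $$
By Lemma~\ref{average} this matrix has kernel
$(B^{\otimes d})^{-1} U_E = U_C$. Its rows therefore span the linear forms
on $V^{\otimes d}$ that vanish on $U_C$. Every form of degree $d$ is
$\ell(v^{\otimes d})$ for some linear form $\ell$, and it vanishes on $C$
exactly when $\ell$ vanishes on $U_C$. This proves the statement about the
span. The last statement holds because the ideal of $C$ is generated by a
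cubic if $n=3$, and by quadrics if $n \ge 4$.
\end{Proof}

Formula~\eqref{formula} depends on $C$ only through the $N_T$. Two curves with
Jacobian $E$ and the same matrices thus have the same equations, and coincide.
Together with Propositions~\ref{w2}, \ref{class} and~\ref{exists}, this proves
the Theorem for $n \ge 3$.

The resulting algorithm has three steps. Neither $\gamma$ nor $B$ is computed.

\medskip

\paragraph{Step 1} Compute the $M_T$, the cocycle $\eps$ and the constants
$c(\TT)$. This is done once for the pair $(E,n)$. The space $U_E$ is found from
the equations of $E$ by linear algebra.

\medskip

\paragraph{Step 2} Given $\rho$ and $\tau$, put
$N_T = \sum_i r_i^*(T) \, \tau(r_i)$, where $(r_i)$ and $(r_i^*)$ are bases of
$R$ dual under the trace form. This is $\tau(\delta_T)$, because
$\delta_T = \sum_i r_i^*(T) \, r_i$.

\medskip

\paragraph{Step 3} Evaluate~\eqref{formula}. The sum is a trace from $R$ to $K$
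if $n \ge 4$, and from $R \otimes R$ to $K$ if $n=3$.

\subsection{Double covers}

Let $n=2$. Here $\iota$ is not an embedding, and we need a binary quartic.
We argue in the same way, writing the equation of $E$ in a form that does not
depend on the scaling of the $M_T$. The identity required comes from the
classical duplication formula.

\begin{Proposition}
If $n=2$, the double cover $C \to \PP^1$ of Proposition~\ref{exists} has
equation
\begin{equation}
\label{quartic}
z^2 = \sum_{T \ne 0} x(T) \, \frac{\det(v, N_T v)^2}{\det N_T} .
\end{equation}
\end{Proposition}
\begin{Proof}
Complete the square to write $E$ as $Y^2 = 4g(x)$ with $g$ a monic cubic.
We put $u = (1,x)^t$ and regard $(u,Y)$ as a point of $\PP(1,1,2)$. For
$T = (a,0)$ we have $x \circ t_T = a + g'(a)/(x-a)$. Up to a scalar, which will
not matter,
$$ M_T = \begin{pmatrix} -a & 1 \\ g'(a) - a^2 & a \end{pmatrix},
   \qquad \det M_T = -g'(a). $$
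Since $t_T$ preserves $dx/Y$, it is the map
$(u,Y) \mapsto (M_T u, \det(M_T) Y)$. Writing $x_2 = x \circ [2]$, the
duplication formula reads
$$ \det(u,M_T u)^2 = \big( g'(a) - (x-a)^2 \big)^2 = 4 g(x) (x_2 - a). $$
Summing over the roots $a$ of $g$, we have $\sum a/g'(a) = 0$ and
$\sum a^2/g'(a) = 1$. Hence
$$ \sum_{T \ne 0} x(T) \, \frac{\det(u, M_T u)^2}{\det M_T} = 4 g(x). $$

Let $C'$ be the curve~\eqref{quartic}, which is defined over $K$, and let $B$ be
as in the proof of Proposition~\ref{exists}. As $N_T$ is a multiple of
$B^{-1} M_T B$, the last identity shows that
$\theta : (v,z) \mapsto (Bv, \det(B) z)$ is an isomorphism $C' \to E$. It
depends only on the class of $B$ in $\PGL_2$, so~\eqref{sigmaB} gives
$\sigma(\theta) = t_{\xi_\sigma} \circ \theta$. By~\eqref{twist} the
isomorphism $\theta^{-1} \circ \psi : C \to C'$ is defined over $K$. Its
composite with $(v,z) \mapsto v$ is $\iota$.
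\end{Proof}

The proof of the Theorem is now complete.

\subsection{Comparison with the earlier methods}

The two remarks below are not needed for the Theorem.

\begin{Remark}
The flex algebra method of \cite[\S5.2]{I} follows from \S\ref{obs}. The
$K$-algebra homomorphisms from $F = K[\rho]$ to $\Kbar$ correspond, Galois
equivariantly, to the $n^2$ solutions of $\partial \gamma = \rho$. So $F$ is
\'etale. By~\eqref{twist} and~\eqref{gamma}, the bijection
$w(S)\gamma \mapsto \psi^{-1}(-S)$ identifies it with the \'etale algebra of the
set of flexes $\psi^{-1}(E[n])$. If $L$ is the constituent field of $F$
belonging to $\gamma$, then $\alpha$ is defined over $L$, and we may take
$B \in \GL_n(L)$. For $n \ge 3$, substituting $Bv$ into the equations of $E$ and
expanding in a $K$-basis of $L$ gives equations for $C$.
\end{Remark}

\begin{Remark}
For $n=3$ there is a shorter formula, which needs only $R$. For $T \ne 0$ put
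$\eta(T) = y(T) - y(-T)$. Then
\begin{equation}
\label{cubic}
\eta(T) \det(v, N_T v, N_T^{-1} v) = x(T) \, G(v) + H(v),
\end{equation}
where $G$ and $H$ are cubic forms over $K$ independent of $T$, and $C$ is the
curve $G=0$. Up to scalars, these determinants are the ones that span the
Hesse pencil in \cite[Lemma 5.6]{I}. Scaled as here, they also locate $C$ in the
pencil; compare \cite[\S12]{Hessian}.

To prove~\eqref{cubic}, let $W = y^2 + a_1 xy + a_3 y - x^3 - \cdots$ be the
Weierstrass polynomial and $\Psi = 3x^4 + \cdots$ the third division
polynomial. With $u = (1,x,y)^t$ we claim that, in $\Kbar[x,y]$,
$$ \eta(T) \det(u, M_T u, M_T^{-1} u) = 3 \big( x(T) - x \big) W - \Psi . $$
Both sides are compatible with substitutions $x \mapsto x+r$,
$y \mapsto y+sx+t$. So we may assume that $T = (0,0)$ and
$W = y^2 + a_1 xy + a_3 y - x^3$. Then $\eta(T) = a_3$ and
$\Psi = 3x^4 + a_1^2 x^3 + 3 a_1 a_3 x^2 + 3 a_3^2 x$. With
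$m = y + a_1 x + a_3$ we may take
$$ M_T u = (m, \, -a_3 x, \, -a_3^2)^t, \qquad
   M_T^{-1} u = a_3^{-2} (-y, \, -a_3 x, \, a_3 m)^t, $$
and the claim follows on expanding the determinant. Homogenising and putting
$u = Bv$ gives~\eqref{cubic} with $G(v) = 3 W(Bv)/\det B$. Since $x(T)$ takes
more than one value, \eqref{cubic} determines $G$ and $H$. They are therefore
fixed by $G_K$.
\end{Remark}

\end{document}
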